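\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{exmpl}[theorem]{Example}
\setlist[enumerate]{label=\upshape(\roman*)}
\let\eps=\varepsilon

\begin{document}

\title[Long tight cycles below the Hamiltonian threshold]{Long tight cycles in $3$-uniform hypergraphs below the Hamiltonian threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1/2<\gamma\le 5/9$ we prove that minimum vertex degree $(\gamma-o(1))\binom n2$ in an $n$-vertex $3$-uniform hypergraph forces a tight cycle of length
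$\bigl(\max\{\frac35,\frac{1+\sqrt{2\gamma-1}}2\}-o(1)\bigr)n$. For $11/25<\gamma\le 4/9$ it forces a tight cycle of length $(\frac12-o(1))n$. Both bounds are asymptotically best possible throughout these ranges.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ makes a graph on $n\ge3$ vertices Hamiltonian. Below this threshold the graph may be disconnected, but it still has long cycles. Alon~\cite{Alon} showed that for a fixed integer $k\ge2$ and large $n$, minimum degree $n/k$ yields a cycle of length at least $\lfloor n/(k-1)\rfloor$. Disjoint unions of cliques show that this determines asymptotically the cycle length forced by any linear minimum degree.

We study the corresponding problem for tight cycles in $3$-uniform hypergraphs, which we simply call hypergraphs. The \emph{degree} of a vertex is the number of edges containing it, and $\delta(H)$ denotes the minimum vertex degree of a hypergraph~$H$. A \emph{tight cycle of length} $\ell\ge4$ consists of $\ell$ cyclically ordered vertices, any three consecutive ones forming an edge. How long a tight cycle must an $n$-vertex hypergraph with $\delta(H)\ge\gamma n^2/2$ contain?

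Degree conditions for spanning tight cycles were first considered by Katona and Kierstead~\cite{KK}, and R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} found the asymptotically optimal condition on pair degrees. For $\gamma>5/9$ our question was answered by Cooley and Mycroft~\cite{CM}, who obtained an almost spanning tight cycle, and by Reiher, R\"odl, Ruci\'nski, Schacht, and Szemer\'edi~\cite{RRRSS}, who obtained a spanning one. For smaller $\gamma$ a tight cycle of length $(\gamma-o(1))n$ is provided by the hypergraph Erd\H os--Gallai theorem of Allen, B\"ottcher, Cooley, and Mycroft~\cite{ABCM}. There are also sharp results on the size of tight components~\cite{GHM,LSV}. In particular, Allsop, Lamaison, Lang, and Rathke~\cite{ALLR} determined the vertex degree threshold for a spanning tight component. However, a spanning component need not contain an almost spanning cycle, and to the best of our knowledge the question above had not been answered for any $\gamma\in(0,5/9]$. We answer it for all $\gamma>1/2$.

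\begin{theorem}\label{thm:main}
For every $\gamma\in\bigl(\frac12,\frac59\bigr]$ and $\eps>0$ there are $\eta>0$ and $n_0$ such that the following holds. Every hypergraph $H$ on $n\ge n_0$ vertices with $\delta(H)\ge(\gamma-\eta)\frac{n^2}2$ contains a tight cycle of length at least $(\lambda(\gamma)-\eps)n$, where
\[
 \lambda(\gamma)=\max\left\{\frac35\,,\ \frac{1+\sqrt{2\gamma-1}}2\right\}.
\]
\end{theorem}

The function $\lambda$ equals $3/5$ up to $\gamma=13/25$ and then increases continuously to $\lambda(5/9)=2/3$. So, in contrast to the situation for graphs, the answer is not a step function. Our second result settles the problem on a further interval.

\begin{theorem}\label{thm:half}
For every $\gamma\in\bigl(\frac{11}{25},\frac49\bigr]$ and $\eps>0$ there are $\eta>0$ and $n_0$ such that the following holds. Every hypergraph $H$ on $n\ge n_0$ vertices with $\delta(H)\ge(\gamma-\eta)\frac{n^2}2$ contains a tight cycle of length at least $\bigl(\frac12-\eps\bigr)n$.
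\end{theorem}

Two known constructions show that these lengths cannot be improved. The first one is a standard obstruction to Hamiltonicity (see~\cite{RR,RRRSS}), and the second one was used for pair degrees in~\cite{GHM}.

\begin{exmpl}\label{ex}
\begin{enumerate}
\item Let $3/5\le x\le 2/3$. Split $n$ vertices into sets $X$ and $Y$ with $|X|=\lceil xn\rceil$, and take as edges the triples inside $X$ and the triples with at least two vertices in~$Y$. The minimum degree is $(x^2+(1-x)^2-o(1))n^2/2$. Edges of different kinds share at most one vertex, so a tight cycle uses edges of only one kind. Its length is therefore at most $\max\{|X|,3|Y|/2\}=|X|$. The choice $x=\lambda(\gamma)$ shows that Theorem~\ref{thm:main} is optimal.
\item Split $n$ vertices into three almost equal sets $V_i$, $i\in\mathbb Z/3\mathbb Z$. For every $i$ take all triples in $V_i\cup V_{i+1}$ with at least two vertices in $V_i$. The minimum degree is $(4/9-o(1))n^2/2$. All edges of a tight cycle belong to the same index $i$, so its length is at most $3|V_i|/2\le n/2+1$. Hence Theorem~\ref{thm:half} is optimal.
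\end{enumerate}
\end{exmpl}

One may also prescribe the length and ask for the degree. Let $\gamma(\alpha)$ be the infimum of all $\gamma$ such that every sufficiently large $n$-vertex hypergraph with $\delta(H)\ge\gamma n^2/2$ has a tight cycle of length at least $\alpha n$. Theorem~\ref{thm:main}, Example~\ref{ex}\,(i), and the main result of~\cite{RRRSS} give the following.

\begin{cor}
We have $\gamma(\alpha)=\min\{\alpha^2+(1-\alpha)^2,\,5/9\}$ for $3/5<\alpha\le1$, and $\gamma(\alpha)\le1/2$ for $\alpha<3/5$. In particular, $\gamma(\alpha)$ is discontinuous at $\alpha=3/5$. \qed
\end{cor}

Our results leave the problem open for $\gamma\le 11/25$ and for $4/9<\gamma\le1/2$. In the latter range they place the answer between $n/2$ and $3n/5$, up to $o(n)$.

\subsection*{Organisation}
In Section~\ref{sec:plan} we pass from cycles to fractional matchings, state four propositions, and derive both theorems from them. These propositions are proved in Sections~\ref{sec:thin}--\ref{sec:half}.

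\section{Finding long cycles in hypergraphs}\label{sec:plan}

\subsection{Connected matchings}
Call two edges of a hypergraph adjacent if they share two vertices. The classes of the equivalence relation generated by adjacency are the \emph{tight components}, or \emph{components} for short. A \emph{fractional matching} in a component $K$ assigns nonnegative weights to the edges of $K$ so that the weights at each vertex sum to at most one. Its \emph{weight} is the sum of all edge weights.

The idea of obtaining long cycles from connected matchings in a reduced graph is due to \L uczak~\cite{Luczak}. For tight cycles we use the following form of the Regular Slice Lemma and the Cycle Embedding Lemma of~\cite{ABCM}. These two lemmas were combined in the same way in~\cite{CM}.

\begin{theorem}[Allen, B\"ottcher, Cooley, and Mycroft]\label{thm:slice}
For all $\eta>0$ and $t_0$ there is $n_0$ such that the following holds. For every hypergraph $H$ on $n\ge n_0$ vertices with $\delta(H)\ge\beta n^2/2$ there is a hypergraph $R$ on $t\ge t_0$ vertices such that
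\begin{enumerate}
\item all but at most $\eta t$ vertices of $R$ have degree at least $(\beta-\eta)t^2/2$, and
\item if a component of $R$ has a fractional matching of weight $\mu t$ with $\mu>\eta$, then $H$ contains a tight cycle of length at least $(3\mu-\eta)n$. \qed
\end{enumerate}
\end{theorem}

Here $R$ is the reduced hypergraph of a regular slice, whose edges are the dense regular triples of clusters. The exceptional vertices in~(i) are the clusters lying in many irregular triples.

It thus suffices to find a vertex of small degree in any hypergraph whose components have no large fractional matchings. We do so by comparing links. A component without a large fractional matching meets most links in a graph of a restricted shape, and we can choose vertices at which such restrictions hold for several components at once. On the other hand, different components cover disjoint sets of pairs. This prevents the links of the chosen vertices from all being dense.

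\subsection{Outline of the proof}\label{sec:outline}
Let $R$ be a hypergraph on a set $V$ of $t$ vertices. We put $\|A\|=|A|/t$ for $A\subseteq V$ and $\|G\|=|G|/t^2$ for $G\subseteq V^2$. Graphs on $V$ are regarded as symmetric subsets of $V^2$, so a graph $G$ with $e(G)$ edges satisfies $\|G\|=2e(G)/t^2$.

The \emph{link} of a vertex $v$ is the graph $L(v)$ whose edges are the pairs $ab$ with $vab\in E(R)$. For a component $K$ let $L_K(v)$ be the subgraph formed by the pairs $ab$ with $vab\in K$. We write $U_K(v)$ for the set of its non-isolated vertices and set $d_K(v)=\|U_K(v)\|$. The \emph{shadow} $\partial K$ is the graph of all pairs contained in an edge of $K$.

All edges through a given pair belong to one component. This has three consequences, which we use throughout. Distinct components have disjoint shadows, we have $L_K(v)=L(v)\cap\partial K$, and for fixed $v$ the sets $U_K(v)$ are mutually disjoint. In particular,
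\begin{equation}\label{eq:link}
 \|L(v)\|\le\sum_K d_K(v)^2\le\max_K d_K(v)
 \quad\text{and}\quad
 \|L(v)\|\le\|L_K(v)\|+\bigl(1-d_K(v)\bigr)^2,
\end{equation}
where the second estimate holds for every component $K$.

\begin{setup}\label{setup}
Let $R$ be a hypergraph on a set $V$ of $t$ vertices, and let $m\in(0,1/3]$ be such that $mt$ is an integer. Suppose that every fractional matching in a component of $R$ has weight less than $mt$.
\end{setup}

The two restricted shapes mentioned above are the following.

\begin{dfn}
Given Setup~\ref{setup}, a graph on $V$ is \emph{thin} if for some $z\in[0,m]$ with $zt\in\mathbb Z$ it has at most $(2m-z)t$ vertices of degree greater than $zt$. It is \emph{narrow} if the same holds with $(3m-z)t$ in place of $(2m-z)t$.
\end{dfn}

\begin{prop}[Thin and narrow links]\label{prop:thin}
Given Setup~\ref{setup} and a component $K$,
\begin{enumerate}
\item the graph $L_K(v)$ fails to be narrow for fewer than $2mt$ vertices $v$, and
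\item the graph $L_K(v)$ fails to be thin for fewer than $3mt$ vertices $v$.
\end{enumerate}
\end{prop}

If $\|L(v)\|>1/2$, then by~\eqref{eq:link} there is a unique component $K$ with $d_K(v)>1/2$. We call it the \emph{main component} of $v$. For links of density above $5/9$ the large connected parts of any two links share an edge (see~\cite{CM} and~\cite[Proposition~3.3]{RRRSS}), so that there is only one main component. We extend this intersection argument to three links of density above $1/2$.

\begin{prop}[Main components]\label{prop:two}
If all links of a hypergraph satisfy $\|L(v)\|>1/2$, then it has at most two main components.
\end{prop}

The remaining two propositions supply the vertex of small degree.

\begin{prop}[Dense links]\label{prop:dense}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item If $1/5\le m\le 2/9$, then $\|L(v)\|\le(3m)^2+(1-3m)^2$ for some vertex $v$.
\item If $m=1/5$, then $\|L(v)\|\le1/2$ for some vertex $v$.
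\end{enumerate}
\end{prop}

\begin{prop}[Sparser links]\label{prop:half}
Given Setup~\ref{setup} with $m=1/6$, we have $\|L(v)\|\le11/25$ for some vertex $v$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:half}]
We first choose a rational number $m$ and a real number $\gamma_0<\gamma$. If $\gamma>13/25$, take $m\ge1/5$ with $\lambda(\gamma)-\eps/2\le3m<\lambda(\gamma)$ and put $\gamma_0=(3m)^2+(1-3m)^2$. If $1/2<\gamma\le13/25$, take $m=1/5$ and $\gamma_0=1/2$. For Theorem~\ref{thm:half} take $m=1/6$ and $\gamma_0=11/25$. In each case it is enough to find a tight cycle of length at least $(3m-\eps/2)n$.

Let $q$ be the denominator of $m$ and set
\[
 \eta=\min\left\{\frac{\gamma-\gamma_0}7,\frac\eps6,\frac1{12}\right\}
 \qquad\text{and}\qquad t_0=\lceil q/\eta\rceil.
\]
Theorem~\ref{thm:slice}, applied to $H$ with $\beta=\gamma-\eta$, yields a hypergraph $R'$ on $t'\ge t_0$ vertices. By deleting its exceptional vertices and fewer than $q$ further ones we obtain a hypergraph $R$ whose order $t\ge(1-2\eta)t'$ is divisible by $q$. Each remaining vertex loses at most $2\eta t'^2$ edges, so all links of $R$ satisfy $\|L(v)\|\ge\gamma-6\eta>\gamma_0$.

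By Proposition~\ref{prop:dense} or~\ref{prop:half}, Setup~\ref{setup} cannot hold for $R$. Hence some component of $R$, and therefore some component of $R'$, has a fractional matching of weight at least $mt\ge(1-2\eta)mt'$. Now Theorem~\ref{thm:slice}\,(ii) gives a tight cycle in $H$ of length at least $(3m-3\eta)n\ge(3m-\eps/2)n$.
\end{proof}

\section{Thin and narrow links}\label{sec:thin}

In this section we prove Proposition~\ref{prop:thin} and bound the number of edges of thin and narrow graphs. We order the vertices according to a fractional vertex cover, which is a familiar device in the study of hypergraph matchings (see, e.g.,~\cite{AFHRRS}).

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Put $M=mt$. By linear programming duality there are nonnegative vertex weights of sum less than $M$ such that the three weights on each edge of $K$ sum to at least one. Identify $V$ with $\{1,\dots,t\}$ so that these weights satisfy $y_1\ge\dots\ge y_t$.

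Since
\[
 \sum_{j=1}^M\bigl(y_j+y_{2M}+y_{3M+1-j}\bigr)\le y_1+\dots+y_{3M}<M,
\]
there is some $j\le M$ with $y_j+y_{2M}+y_{3M+1-j}<1$. Thus $K$ has no edge $vab$ with $v\ge2M$, $a>3M-j$, and $b\ge j$. For every $v\ge2M$ it follows that all vertices $a>3M-j$ have degree less than $j$ in $L_K(v)$. So this graph is narrow with $z=j/t$, which proves~(i).

In the same way,
\[
 \sum_{j=1}^M\bigl(y_j+y_{2M+1-j}+y_{3M}\bigr)\le y_1+\dots+y_{3M}<M
\]
yields some $j\le M$ with $y_j+y_{2M+1-j}+y_{3M}<1$. For every $v\ge3M$ all vertices $a>2M-j$ then have degree less than $j$ in $L_K(v)$, and~(ii) follows.
\end{proof}

Let $G$ be a graph whose edges lie in a set $U$ with $\|U\|=d$. If $A\subseteq U$ contains all vertices of degree greater than $zt$, then
\begin{equation}\label{eq:outside}
 \|G\setminus A^2\|\le2z\bigl(d-\|A\|\bigr).
\end{equation}
This leads to the next estimates. The first one is the same as the Erd\H os--Gallai bound~\cite{EG} for graphs without a large matching.

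\begin{fact}\label{fact:edges}
Given Setup~\ref{setup}, let $G$ be a graph whose edges lie in a set $U$ with $\|U\|=d$.
\begin{enumerate}
\item If $G$ is thin, then $\|G\|\le\max\{4m^2,\,2md-m^2\}$ and $\|G\|\le2md$.
\item If $G$ is narrow, then $\|G\|\le2md+3m^2$.
\end{enumerate}
\end{fact}

\begin{proof}
For $d\le2m$ part~(i) follows from $\|G\|\le d^2$. For $d>2m$ we apply~\eqref{eq:outside} with $\|A\|=2m-z$ and get
\[
 \|G\|\le(2m-z)^2+2z(d-2m+z).
\]
The right-hand side is convex in $z$. Its values at $z=0$ and $z=m$ are $4m^2$ and $2md-m^2$, and both are at most $2md$.

For $d\le3m$ part~(ii) again follows from $\|G\|\le d^2$. A narrow graph has at most $3mt$ vertices of degree greater than $mt$. Hence for $d>3m$ we infer $\|G\|\le9m^2+2m(d-3m)$ from~\eqref{eq:outside}, as required.
\end{proof}

\section{Main components}\label{sec:two}

We prove Proposition~\ref{prop:two} by showing that $V^2$ has no room for the shadows of three main components.

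\begin{proof}[Proof of Proposition~\ref{prop:two}]
Suppose that $v_1,v_2,v_3$ have distinct main components $K_1,K_2,K_3$. Put
\[
 G_i=L_{K_i}(v_i),\qquad B_i=V\setminus U_{K_i}(v_i),\qquad\text{and}\qquad b_i=\|B_i\|<\tfrac12 .
\]
The graphs $G_i$ are mutually disjoint, and $\|G_i\|>\frac12-b_i^2$ by~\eqref{eq:link}. Let $N$ be the set of all $(x,x')\in V^2$ such that $\{x,x'\}$ meets each of $B_1,B_2,B_3$. As $N$ is disjoint from every $G_i$, we obtain
\begin{equation}\label{eq:three}
 \|N\|<b_1^2+b_2^2+b_3^2-\tfrac12 .
\end{equation}
In view of $b_i^2\le b_i/2$, this shows that $\sigma=b_1+b_2+b_3-1$ is positive. Moreover, $\sigma\le b_i\le1/2$ holds for every $i$. Expanding $\sum_i(b_i-\sigma)(\frac12-b_i)\ge0$ gives $b_1^2+b_2^2+b_3^2\le\frac12+\sigma^2$. Thus~\eqref{eq:three} implies $\|N\|<\sigma^2$.

For $x\in V$ let $j(x)$ be the number of indices $i$ with $x\in B_i$. There are at least $(j(x)-1)\sigma t$ vertices $x'$ with $(x,x')\in N$. Indeed, this is trivial for $j(x)\le1$. For $j(x)=2$ every vertex of the remaining set $B_i$ qualifies, and for $j(x)=3$ all $t\ge2\sigma t$ vertices do. Summing over $x$ we arrive at
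\[
 \|N\|\ge\sigma(b_1+b_2+b_3-1)=\sigma^2,
\]
which is a contradiction.
\end{proof}

\section{Dense links}\label{sec:dense}

The two parts of Proposition~\ref{prop:dense} are treated separately. In the first part the links are too dense for their main parts to be narrow.

\begin{proof}[Proof of Proposition~\ref{prop:dense}\,(i)]
Put $\gamma_0=(3m)^2+(1-3m)^2>1/2$ and suppose that $\|L(v)\|>\gamma_0$ for all $v\in V$. By Proposition~\ref{prop:two} some component $K$ is the main component of at least $t/2>2mt$ vertices. Proposition~\ref{prop:thin}\,(i) provides a vertex $v$ among them for which $L_K(v)$ is narrow. Let $z$ witness this, and set $c=3m-z$ and $d=d_K(v)>1/2$.

If $d\le c$, then $\|L(v)\|\le d^2+(1-d)^2\le\gamma_0$, contrary to our assumption. So $d>c$, and~\eqref{eq:link} and~\eqref{eq:outside} yield
\[
 \|L(v)\|\le c^2+2z(d-c)+(1-d)^2
 \le\max\bigl\{c^2+(1-c)^2,\ c^2+2z(1-c)\bigr\},
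\]
where the second step uses convexity in $d\in[c,1]$. The first term in the maximum is at most $\gamma_0$, because $1-3m\le2m\le c\le3m$. After substituting $c=3m-z$, the second term is a convex function of $z\in[0,m]$, and hence it is at most $\max\{9m^2,2m\}\le4/9$. Again we reach the contradiction $\|L(v)\|\le\gamma_0$.
\end{proof}

In the second part narrow main parts can occur. We shall find one in each of the two main components and show that they cannot coexist.

\begin{proof}[Proof of Proposition~\ref{prop:dense}\,(ii)]
Suppose that $m=1/5$ and that $\|L(v)\|>1/2$ for all $v\in V$.

\smallskip\noindent\textbf{Choosing two vertices.}
If $K$ is the main component of $v$ and $d=d_K(v)$, then
\[
 \|L_K(v)\|>\tfrac12-(1-d)^2=\tfrac d2+(1-d)\bigl(d-\tfrac12\bigr)\ge\tfrac d2 .
\]
So $L_K(v)$ is not thin, by Fact~\ref{fact:edges}\,(i). Propositions~\ref{prop:thin}\,(ii) and~\ref{prop:two} now show that there are exactly two main components, say $K$ and $K'$.

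As $2mt+3mt=t$, Proposition~\ref{prop:thin} gives a vertex $v$ such that $L_K(v)$ is narrow and $L_{K'}(v)$ is thin. The main component of $v$ must be $K$. Likewise, there is a vertex $v'$ with main component $K'$ such that $L_{K'}(v')$ is narrow and $L_K(v')$ is thin.

\smallskip\noindent\textbf{Approximating their links.}
We define a set $A\subseteq U_K(v)$ with $\|A\|=\frac12+x$, where $0<x\le\frac1{10}$, and a set $D\subseteq V^2$ such that
\begin{enumerate}[label=\upshape(\alph*)]
\item $\|D\|<2x^2$,
\item $A^2\setminus D\subseteq L_K(v)$, and
\item if $x<\frac1{10}$, then $(V\setminus A)^2\setminus D\subseteq L(v)$.
\end{enumerate}

If $d_K(v)<3/5$, take $A=U_K(v)$ and $D=\bigl(A^2\cup(V\setminus A)^2\bigr)\setminus L(v)$. Then~(b) and~(c) are clear. Since $L(v)$ is contained in $A^2\cup(V\setminus A)^2$, we have $\|D\|=\frac12+2x^2-\|L(v)\|$, which gives~(a).

Otherwise write $d_K(v)=\frac35+r$ with $0\le r\le\frac25$. As $L_K(v)$ is narrow, we can choose $A\subseteq U_K(v)$ with $\|A\|=3/5$ containing all vertices of degree greater than $t/5$ in this graph. Put $D=A^2\setminus L(v)$. Now $x=1/10$, so only~(a) needs to be checked. By~\eqref{eq:outside} we have
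\[
 \|L(v)\setminus A^2\|\le\tfrac25r+\bigl(\tfrac25-r\bigr)^2\le\tfrac4{25},
\]
whence $\|D\|<\frac9{25}+\frac4{25}-\frac12=2x^2$.

Define $A'$, $x'$, and $D'$ analogously for $v'$ and $K'$. By symmetry we may assume $x\le x'$. Setting $s=\frac1{10}-x$, we have $0\le x'-x\le s$, and therefore
\begin{equation}\label{eq:defect}
 \|D\cup D'\|<2x^2+2x'^2=(x+x')^2+(x'-x)^2\le(x+x')^2+s^2 .
\end{equation}

\smallskip\noindent\textbf{Comparing the links.}
Let $P=A\cap A'$, $Q=A'\setminus A$, and $w=\|V\setminus(A\cup A')\|$. Then
\[
 \|P\|=x+x'+w\qquad\text{and}\qquad\|Q\|=\tfrac25+s-w<\tfrac12 .
\]
The shadows of $K$ and $K'$ are disjoint, so~(b) implies $P^2\subseteq D\cup D'$. Together with~\eqref{eq:defect} this forces $w<s$. In particular, $x<1/10$.

By~(c) for $v$ and~(b) for $v'$ we have
\[
 Q^2\setminus(D\cup D')\subseteq L(v)\cap\partial K'=L_{K'}(v).
\]
Subgraphs of thin graphs are thin. Hence Fact~\ref{fact:edges}\,(i) and $\|Q\|<1/2$ give $\|L_{K'}(v)\cap Q^2\|\le4/25$. Counting the pairs of $D\cup D'$ in the disjoint sets $P^2$ and $Q^2$, we conclude that
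\begin{align*}
 \|D\cup D'\|&\ge(x+x'+w)^2+\bigl(\tfrac25+s-w\bigr)^2-\tfrac4{25}\\
 &\ge(x+x')^2+w^2+\tfrac45(s-w)\ge(x+x')^2+s^2,
\end{align*}
where the last step uses $s+w\le4/5$. This contradicts~\eqref{eq:defect}.
\end{proof}

\section{Sparser links}\label{sec:half}

It remains to prove Proposition~\ref{prop:half}. A link of density below $1/2$ need not have a main component, so we work with all of its parts that are not thin.

\begin{proof}[Proof of Proposition~\ref{prop:half}]
Suppose that $m=1/6$ and that $\|L(v)\|>11/25=0.44$ for all $v\in V$. Call a component $K$ \emph{active at} $v$ if $L_K(v)$ is not thin. Define
\[
 P(v)=\bigcup_K L_K(v)\qquad\text{and}\qquad b(v)=1-\sum_K d_K(v),
\]
where $K$ runs over the components active at $v$. Clearly $\|L(v)\setminus P(v)\|\le b(v)^2$.

\begin{claim}\label{clm:active}
Every vertex $v$ satisfies one of the following.
\begin{enumerate}
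\item Exactly one component is active at $v$, $\|L(v)\setminus P(v)\|\le10/81$, and $\|P(v)\|>0.316$.
\item Exactly two components are active at $v$, $b(v)<1/9$, and $\|P(v)\|>0.427$.
\end{enumerate}
\end{claim}

\begin{proof}
A graph with at most $t/3$ non-isolated vertices is thin. So active components have $d_K(v)>1/3$, and there are at most two of them. If there were none, Fact~\ref{fact:edges}\,(i) would give $\|L(v)\|\le1/3$.

The function $f(r)=\bigl(\frac23-r\bigr)^2+\frac19+r^2$ decreases on $[0,\frac13]$ and satisfies $f(\frac19)=\frac{35}{81}<0.44$. Consequently,
\begin{equation}\label{eq:f}
 \text{if $0\le r\le\tfrac13$ and $\|L(v)\|\le f(r)$, then $r<\tfrac19$.}
\end{equation}
If two components are active, then convexity gives $\|L(v)\|\le f(b(v))$. Thus $b(v)<1/9$ and $\|P(v)\|>0.44-\frac1{81}>0.427$.

Now let exactly one component be active. Since $0.44-\frac{10}{81}>0.316$, it suffices to bound $\|L(v)\setminus P(v)\|$. This is immediate for $b(v)\le1/3$, so let $b(v)=\frac13+r$ with $0<r<\frac13$. We show that
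\begin{equation}\label{eq:rest}
 \|L(v)\setminus P(v)\|\le\tfrac19+r^2 .
\end{equation}
If all inactive components have $d_K(v)\le1/3$, this follows from $\|L_K(v)\|\le d_K(v)^2$ and convexity. If an inactive component has $d=d_K(v)>1/3$, then Fact~\ref{fact:edges}\,(i) yields
\[
 \|L_K(v)\|\le\max\bigl\{\tfrac19,\tfrac d3-\tfrac1{36}\bigr\}\le\tfrac19+\bigl(d-\tfrac13\bigr)^2 .
\]
The other inactive components contribute at most $(b(v)-d)^2$, and~\eqref{eq:rest} follows as well. Finally,~\eqref{eq:rest} implies $\|L(v)\|\le f(r)$. So $r<1/9$ by~\eqref{eq:f}, and the right-hand side of~\eqref{eq:rest} is at most $10/81$.
\end{proof}

\noindent\textbf{A vertex with two active components.}
At most three components satisfy $\|\partial K\|>1/4$. By Proposition~\ref{prop:thin}\,(i) there is a vertex $v$ such that $L_K(v)$ is narrow for each of them. For this vertex,
\begin{equation}\label{eq:excess}
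 \|L_K(v)\|\le\tfrac13d_K(v)+\tfrac1{12}
\end{equation}
holds for every component $K$. For the components just considered this is Fact~\ref{fact:edges}\,(ii), and for the others it follows from $\|L_K(v)\|\le\min\{d_K(v)^2,1/4\}$. Inactive components even satisfy $\|L_K(v)\|\le d_K(v)/3$. As $\frac13+\frac1{12}<0.44$, two components $K_1$ and $K_2$ are active at $v$.

For $i=1,2$ put $A_i=U_{K_i}(v)$ and $a_i=\|A_i\|$. Let $W=V\setminus(A_1\cup A_2)$ and $w=\|W\|$, so that $w<1/9$ by Claim~\ref{clm:active}. Using~\eqref{eq:excess} for $K_{3-i}$, we obtain
\[
 0.44<\|L(v)\|\le a_i^2+\tfrac13(1-a_i)+\tfrac1{12}.
\]
Together with $a_i>1/3$ this gives $a_i>0.39$. Hence
\begin{equation}\label{eq:v}
 a_1^2+a_2^2+w^2+\tfrac34w\le0.39^2+(0.61-w)^2+w^2+\tfrac34w
 =0.5242-0.47w+2w^2<0.53 .
\end{equation}

\smallskip\noindent\textbf{A third component with a large shadow.}
By Proposition~\ref{prop:thin}\,(ii) each component is active at fewer than $t/2$ vertices. So for any two components there is a vertex at which neither is active. Let $u$ be such a vertex for $K_1$ and $K_2$. Then $P(u)$ and $P(v)$ are disjoint.

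Suppose that every component $K$ active at $u$ has $d_K(u)\le3/4$. For any set $U$ with $\|U\|=d$ and $\|U\cap W\|=w'$ we have
\[
 \bigl\|U^2\setminus(A_1^2\cup A_2^2)\bigr\|\le d^2-\tfrac12(d-w')^2\le\tfrac12d^2+dw' .
\]
Applying this to the disjoint sets $U_K(u)$, with $K$ active at $u$, we get
\[
 \|P(v)\|+\|P(u)\|\le a_1^2+a_2^2+\tfrac34w+\tfrac12\sum_Kd_K(u)^2 .
\]
In view of~\eqref{eq:v} it follows that
\begin{equation}\label{eq:uv}
 0.88<\|L(v)\|+\|L(u)\|<0.53+\Bigl(\tfrac12\sum_Kd_K(u)^2+\|L(u)\setminus P(u)\|\Bigr).
\end{equation}
We estimate the expression in brackets by Claim~\ref{clm:active}. If two components are active at $u$, it is at most $\frac5{18}+\frac1{81}$. If only one component $K$ is active and $d=d_K(u)$, it is at most $\frac29+\frac{10}{81}$ for $d\le\frac23$, and at most $\frac12d^2+(1-d)^2\le\frac{11}{32}$ for $\frac23\le d\le\frac34$. All three bounds are smaller than $0.35$, contrary to~\eqref{eq:uv}.

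Thus some component $K_3\ne K_1,K_2$ has $d_{K_3}(u)>3/4$, and~\eqref{eq:link} gives
\begin{equation}\label{eq:K3}
 \|\partial K_3\|>0.44-\tfrac1{16}>0.377 .
\end{equation}

\smallskip\noindent\textbf{Counting pairs.}
Let $g_i=\|\partial K_i\|$ for $i=1,2$, and let $g_0$ be the sum of $\|\partial K\|$ over all components other than $K_1,K_2,K_3$. From~\eqref{eq:K3} we know that
\begin{equation}\label{eq:sum}
 g_0+g_1+g_2<0.623 .
\end{equation}
Since $g_1+g_2\ge\|P(v)\|>0.427$, this implies $g_0<0.196$.

Consider a vertex at which neither $K_2$ nor $K_3$ is active. If it satisfies Claim~\ref{clm:active}\,(i), then its active component must be $K_1$, because $g_0<0.316$, and so $g_1>0.316$. If it satisfies Claim~\ref{clm:active}\,(ii), then $g_1+g_0>0.427$. In both cases $g_1+g_0/2>0.316$. By symmetry we also have $g_2+g_0/2>0.316$. The sum of these two estimates contradicts~\eqref{eq:sum}, and Proposition~\ref{prop:half} is proved.
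\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCM} P.~Allen, J.~B\"ottcher, O.~Cooley, and R.~Mycroft, \emph{Tight cycles and regular slices in dense hypergraphs}, J. Combin. Theory Ser. A \textbf{149} (2017), 30--100.

\bibitem{ALLR} J.~Allsop, A.~Lamaison, R.~Lang, and S.~Rathke, \emph{Spanning components and surfaces under minimum vertex degree}, arXiv:2512.24242.

\bibitem{Alon} N.~Alon, \emph{The longest cycle of a graph with a large minimal degree}, J. Graph Theory \textbf{10} (1986), 123--127.

\bibitem{AFHRRS} N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski, and B.~Sudakov, \emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels}, J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{CM} O.~Cooley and R.~Mycroft, \emph{The minimum vertex degree for an almost-spanning tight cycle in a $3$-uniform hypergraph}, Discrete Math. \textbf{340} (2017), 1172--1179.

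\bibitem{Dirac} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{EG} P.~Erd\H os and T.~Gallai, \emph{On maximal paths and circuits of graphs}, Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{GHM} A.~Georgakopoulos, J.~Haslegrave, and R.~Montgomery, \emph{Forcing large tight components in $3$-graphs}, European J. Combin. \textbf{77} (2019), 57--67.

\bibitem{KK} Gy.~Y.~Katona and H.~A.~Kierstead, \emph{Hamiltonian chains in hypergraphs}, J. Graph Theory \textbf{30} (1999), 205--212.

\bibitem{LSV} R.~Lang, M.~Schacht, and J.~Volec, \emph{Tight Hamiltonicity from dense links of triples}, arXiv:2403.14518.

\bibitem{Luczak} T.~\L uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.

\bibitem{RRRSS} Chr.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi, \emph{Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs}, Proc. London Math. Soc. (3) \textbf{119} (2019), 409--439.

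\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Families of triples with high minimum degree are Hamiltonian}, Discuss. Math. Graph Theory \textbf{34} (2014), 361--381.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, \emph{A Dirac-type theorem for $3$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\end{thebibliography}

\end{document}
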